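\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Determination of all coefficients and the initial state
by one passive measurement on an absorbing subboundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
{\it We consider a Schr\"odinger equation in a bounded domain with unknown
coefficients, which depend on all spatial variables, and an unknown initial
state. One solution is recorded on an arbitrarily small absorbing part of the
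boundary during an arbitrarily short time. For every smooth formally
self-adjoint elliptic operator and every non-zero initial state, and for almost
every absorption coefficient, this record determines the domain, the operator and
the solution up to a natural gauge. The principal and first-order coefficients
need to be known only at the detector, and no geometric condition is imposed.
We prove corresponding results for wave and parabolic equations.}
\end{abstract}

\section{Inverse Problem.}

We study three inverse problems in which both the equation and the initial state
are unknown:
\begin{itemize}
\item for a Schr\"odinger equation with an absorbing subboundary;
\item for a wave equation with an impedance condition on a subboundary;
\item for a parabolic equation with a heat exchange through a subboundary, which
is switched on during the observation.
\end{itemize}
In each problem no source is applied, and a single solution is recorded on that
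subboundary.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected domain with smooth
boundary and outward unit normal $\nu$. Let $\Gamma\subset\partial\Omega$ be any
non-empty open set. We put $D_j=\partial_{x_j}-ib_j$ and
$$
Pu=-\sum_{j,k=1}^nD_j(a_{jk}D_ku)+cu,\qquad
\partial_\nu u=\sum_{j,k=1}^na_{jk}\nu_jD_ku .
$$
Here $a_{jk},b_j,c\in C^\infty(\ol\Omega)$ are real-valued, and $a=(a_{jk})$ is
symmetric and positive definite on $\ol\Omega$. Boundary conditions are
understood in the weak sense, through the form
$$
\fa[u,v]=\int_\Omega\Big(\sum_{j,k=1}^na_{jk}D_ku\,\ol{D_jv}+cu\ol v\Big)dx
\quad\mbox{on}\quad
V=\{v\in H^1(\Omega)\,|\,v=0\mbox{ on }\partial\Omega\setminus\Gamma\}.
$$
Given a positive function $\sigma\in C^\infty(\ol\Gamma)$, let $u$ solve
\begin{equation}\label{S}
\begin{gathered}
i\partial_tu=Pu\ \mbox{ in }(0,\infty)\times\Omega,\qquad
u(0,\cdot)=u^0\in L^2(\Omega),\\
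\partial_\nu u=i\sigma u\ \mbox{ on }\Gamma,\qquad
u=0\ \mbox{ on }\partial\Omega\setminus\Gamma .
\end{gathered}
\end{equation}
The condition on $\Gamma$ is a standard model of an absorbing detector
\cite{We,Tu}. The identity
\begin{equation}\label{energy}
\|u(t)\|^2_{L^2(\Omega)}+2\int_0^t\int_\Gamma\sigma|u|^2dSds
=\|u^0\|^2_{L^2(\Omega)}
\end{equation}
defines the trace of $u$ in $L^2((0,\infty)\times\Gamma)$ for all
$u^0\in L^2(\Omega)$.

\medskip\noindent
{\bf Inverse problem:} {\it Let $0\le t_1<t_2$. Determine $\Omega$, $P$ and $u$
from $u|_{(t_1,t_2)\times\Gamma}$.}
\medskip

We compare $(\Omega,P,u)$ with a second triple $(\wt\Omega,\wt P,\wt u)$ of the
same kind, with the same $\Gamma$ and $\sigma$ and an arbitrary initial state.
Objects which belong to the second triple carry a tilde. The two triples are
related only by the following condition.

\medskip\noindent
{\bf Condition 1.} {\it The domains $\Omega$ and $\wt\Omega$ coincide in a
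neighborhood of $\ol\Gamma$, and $a=\wt a$, $\nabla a=\nabla\wt a$, $b=\wt b$ on
$\Gamma$.}
\medskip

We call the triples {\it equivalent} if there are a diffeomorphism $\Phi$ from
$\ol\Omega$ onto the closure of $\wt\Omega$ and a smooth function $\kappa$ with
$|\kappa|=1$, such that $\Phi(x)=x$ and $\kappa(x)=1$ on $\Gamma$, and
$$
PU=U\wt P,\quad u=U\wt u,\qquad\mbox{where}\quad
Uv=\kappa\,|\det\Phi'|^{1/2}\,v\circ\Phi .
$$
We say that given data {\it determine} $(\Omega,P,u)$ if every triple which
satisfies Condition 1 and has the same data is equivalent to it.

The map $\Phi$ is an isometry between the metrics $a^{-1}$ and $\wt a^{-1}$, and
its differential is the identity on $\Gamma$. Hence $\Phi$ is the identity if
$\Omega=\wt\Omega$ and $a=\wt a$, and also if $a$ and $\wt a$ are both the unit
matrix. In these cases equivalence gives $\Omega=\wt\Omega$, $c=\wt c$ and
equality of the magnetic fields. If in addition $b=\wt b$, it gives $u=\wt u$.

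Our first result uses a condition on the first triple only.

\medskip\noindent
{\bf Condition 2.} {\it If $\mu\in\C$ and $\phi\in V\setminus\{0\}$ satisfy
$P\phi=\mu\phi$ in $\Omega$ and $\partial_\nu\phi=-i\sigma\phi$ on $\Gamma$, then
$\int_\Omega u^0\ol\phi\,dx\ne0$.}

\begin{theorem}\label{T1}
Let $u$ solve (\ref{S}) and let Condition 2 hold. Then, for any
$0\le t_1<t_2$, the data $u|_{(t_1,t_2)\times\Gamma}$ determine $(\Omega,P,u)$.
\end{theorem}

Condition 2 can be met without any knowledge of $P$ and $u^0$, by choosing the
detector at random. Let $K$ be $\ol\Gamma$ or $\ol\Omega$. A {\it random
perturbation} of a real function $p_*\in C^\infty(K)$ is
$p_*+\sum_{j\ge1}\xi_je_j$, where the $\xi_j$ are independent and uniformly
distributed on $[-1,1]$, the real functions $e_j\in C^\infty(K)$ span a dense
subspace of $C(K)$, and $\sum_j\|e_j\|_{C^m(K)}<\infty$ for all $m$. Suitably
scaled monomials can serve as $e_j$.

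\medskip\noindent
{\bf Condition 3.} {\it The function $\sigma$ is a random perturbation of
$\sigma_*\in C^\infty(\ol\Gamma)$, and $\sum_j\max|e_j|<\min\sigma_*$.}
\medskip

The next theorem is our main result.

\begin{theorem}\label{T2}
Let $\Omega$, $\Gamma$, $P$ and $u^0\ne0$ be arbitrary, and let $\sigma$ satisfy
Condition 3. Then with probability one, for all $0\le t_1<t_2$, the data
$u|_{(t_1,t_2)\times\Gamma}$ of (\ref{S}) determine $(\Omega,P,u)$.

The same holds if $\sigma>0$ is fixed and $c$ is a random perturbation of any
smooth real function.
\end{theorem}

The absorption may be arbitrarily weak. The second triple is not assumed to be
generic, and it may depend on the outcome of the random choice.

Next we consider the wave equation
\begin{equation}\label{W}
\begin{gathered}
\partial_t^2u+Pu=0\ \mbox{ in }(0,\infty)\times\Omega,\qquad
(u,\partial_tu)|_{t=0}=(u^0,u^1)\in V\times L^2(\Omega),\\
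\partial_\nu u=-\sigma\partial_tu\ \mbox{ on }\Gamma,\qquad
u=0\ \mbox{ on }\partial\Omega\setminus\Gamma .
\end{gathered}
\end{equation}
Whenever we deal with (\ref{W}), the forms $\fa$ and $\wt\fa$ are assumed to be
positive definite.

\begin{theorem}\label{T3}
There is $\varepsilon_0=\varepsilon_0(\Omega,\Gamma,P)>0$ with the following
property. Let $(u^0,u^1)\ne0$, and let $\sigma$ satisfy Condition 3 with
$\sigma_*\le\varepsilon_0$. Then with probability one the data
$u|_{(0,\infty)\times\Gamma}$ of (\ref{W}) determine $(\Omega,P,u)$.
\end{theorem}

Finally, let $t_0>0$ and
\begin{equation}\label{H}
\begin{gathered}
\partial_tu+Pu=0\ \mbox{ in }(0,\infty)\times\Omega,\qquad
u(0,\cdot)=u^0\in L^2(\Omega),\qquad
u=0\ \mbox{ on }\partial\Omega\setminus\Gamma,\\
\partial_\nu u=0\ \mbox{ on }(0,t_0)\times\Gamma,\qquad
\partial_\nu u=-\sigma u\ \mbox{ on }(t_0,\infty)\times\Gamma .
\end{gathered}
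\end{equation}

\begin{theorem}\label{T4}
Let $u^0\ne0$ and let $\sigma$ satisfy Condition 3. Then with probability one,
for all $0\le t_1<t_0<t_2$, the data $u|_{(t_1,t_2)\times\Gamma}$ of (\ref{H})
determine $(\Omega,P,u)$.
\end{theorem}

The exceptional null set in Theorem \ref{T2} cannot be removed, because no fixed
$\sigma$ works for all initial states. Indeed, let $P=-\Delta+c$ and let $u^0$ be
an eigenfunction for the boundary conditions in (\ref{S}). One exists, since
otherwise Theorem \ref{T1} would apply to $u^0=0$. Take a smooth real
divergence-free field $J\ne0$ supported in an interior ball where $u^0\ne0$, and
set
$$
\wt b=J/|u^0|^2,\qquad
\wt c=c-|\wt b|^2+2\wt b\cdot\im(\nabla u^0/u^0).
$$
Then $\wt Pu^0=Pu^0$, so one function $u$ solves both equations, and the triples
are not equivalent. The role of absorption is seen in the cylinder
$(0,1)\times\Omega'$ with $\Gamma=\{0\}\times\Omega'$ and $\sigma=0$. There two
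potentials $c(x_1)$ with the same Neumann--Dirichlet spectrum produce the same
traces, by separation of variables.

\medskip
Uniqueness by one measurement is usually proved by the Carleman method of
Bukhgeim and Klibanov \cite{BK}. It requires a known, non-vanishing state at one
time. In its standard form for the Schr\"odinger equation \cite{BP}, it also
requires a large observation boundary. Imanuvilov and Yamamoto \cite{IY}, whose
paper is our starting point, dispense with the known state and with non-trapping
conditions. In exchange, their unknown coefficient is independent of $x_n$ and is
known on a part of $\Gamma$, the solution does not vanish, and the projection of
$\Gamma$ is dense in that of $\Omega$. Theorem \ref{T2} needs none of these
assumptions, and it recovers the principal part as well. It does not contain the
results of \cite{IY}, which allow arbitrary boundary values, complex coefficients
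in the Schr\"odinger case and time dependence in the parabolic case.

For general coefficients and an unknown initial state, much is known in one
dimension \cite{Pi,Su,Fe}. In higher dimensions the closest work that we know is
by Feizmohammadi and Krupchyk \cite{FK}, who prove generic uniqueness of a
potential on a known manifold. Their observation set must contain a point
together with its antipodal set, and must satisfy the geometric control condition
or an observability estimate for eigenfunctions. A manifold is recovered from
unnormalized spectral data under geometric conditions in \cite{FKU}. For the wave
equation in the whole space, the results of \cite{LU,KU,KL,Mo} rely on
structural or monotonicity assumptions. These multidimensional works have no
absorbing boundary, and our theorems do not settle the problems posed there.
Theorem \ref{T4} is nearer to the results with a designed boundary input
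\cite{Pi,CY,Ki}, since the switch acts as an input.

The known obstacle in passive problems is that the data give the traces of
eigenfunctions only up to unknown factors. Absorption removes it: eigenfunctions
of (\ref{S}) satisfy
$$
(\mu_k-\ol{\mu_l})\int_\Omega\phi_k\ol{\phi_l}\,dx
=-2i\int_\Gamma\sigma\phi_k\ol{\phi_l}\,dS ,
$$
so their norms can be read from $\Gamma$. We exploit this through the Liv\v sic
characteristic function \cite{Br}, with a growth argument in the manner of
Keldysh \cite{GK}. In one dimension, recovery from one complex spectrum is
familiar from the Regge problem \cite{PM}. Condition 2 is the Hautus test
\cite{Ha}, and its genericity is proved in the spirit of \cite{Uh}. The last step
is the boundary control method \cite{BeK}, which we quote from \cite{KOP}.

Section 2 contains the lemmas common to the three equations and the proof of
Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 3, and Theorems \ref{T3}
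and \ref{T4} in Section 4.

\section{Proof of Theorem \ref{T1}.}

Let $V^*$ be the antidual of $V$, so that $V\subset L^2(\Omega)\subset V^*$. Let
$\cA:V\to V^*$ be the operator of the form $\fa$, and $A$ its self-adjoint part in
$L^2(\Omega)$. Put $Y=L^2(\Gamma,\sigma dS)$. Let $\gamma:V\to Y$ be the trace and
$\gamma^*:Y\to V^*$ its adjoint. We set
$$
G(\lambda)=(\cA-\lambda)^{-1},\qquad N(\lambda)=\gamma G(\lambda)\gamma^* .
$$
To treat the three equations together, we define functions of $z\in\C$ by
$$
\begin{array}{l|ccc}
 &\lambda(z)&\zeta(z)&f(z)\\ \hline
\mbox{Schr\"odinger equation}&z&i&u^0\\
\mbox{wave equation}&z^2&iz&\cA u^0+izu^1\\
\mbox{parabolic equation}&z&-1&u(t_0,\cdot)
\end{array}
$$
and
$$
\begin{aligned}
B(z)&=\cA-\lambda(z)-\zeta(z)\gamma^*\gamma,&\qquad
L(z)&=I-\zeta(z)N(\lambda(z)),\\
h(z)&=\gamma B(z)^{-1}f(z),&
F(z)&=\gamma G(\lambda(z))f(z).
\end{aligned}
$$
The operator $B(z):V\to V^*$ is Fredholm of index zero. It is injective for
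$\im z>0$: take the imaginary part of $\langle B(z)w,w\rangle$, after division by
$z$ in the wave case. Hence $B^{-1}$ is meromorphic in $\C$. The resolvent
identity gives $L\gamma B^{-1}=\gamma G$, and therefore
\begin{equation}\label{basic}
Lh=F,\qquad L^{-1}=I+\zeta\gamma B^{-1}\gamma^* .
\end{equation}
In the Schr\"odinger case, Condition 2 is equivalent to
\begin{equation}\label{hautus}
B(z)V+\C f(z)=V^*\qquad\mbox{for all }z\in\C .
\end{equation}

\begin{lemma}\label{L1}
(a) Let $\phi\in V\setminus\{0\}$ satisfy $P\phi=\mu\phi$ in $\Omega$ and
$\partial_\nu\phi=p\phi$ on $\Gamma$, where $p$ is smooth and complex-valued. Then
$\phi\ne0$ almost everywhere on $\Gamma$ and almost everywhere in $\Omega$.

(b) If $F\equiv0$, then the initial data vanish.
\end{lemma}

{\bf Proof.} (a) The function $\phi$ is smooth in $\Omega\cup\Gamma$. Suppose that
it vanishes on a subset of $\Gamma$ of positive measure, and let $x_0$ be a density
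point of this subset. Then $\phi|_\Gamma$ vanishes to infinite order at $x_0$. By
the boundary condition and the equation, so does $\phi$.

Take boundary normal coordinates $(y',y_n)$ for the metric $a^{-1}$ near $x_0$.
Choose a smooth $\vartheta$ such that $v=e^{y_n\vartheta(y')}\phi$ has
$\partial_{y_n}v=0$ at $y_n=0$. The even extension of $v$ satisfies
$|\sum g^{jk}\partial_j\partial_kv|\le C(|\nabla v|+|v|)$ with a real Lipschitz
positive definite matrix $(g^{jk})$. Solutions of such an inequality which vanish
to infinite order at a point vanish identically \cite[Theorem 17.2.6]{Ho}. Hence
$\phi=0$ near $x_0$, and then in $\Omega$. The interior statement follows in the
same way, without reflection.

(b) Let $g\in V^*$ and $\gamma G(\lambda)g\equiv0$. Taking residues, we see that
the projection of $g$ on each eigenspace of $A$ has zero trace. By (a) these
projections vanish, so $g=0$. In the wave case we apply this separately to the
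even and odd parts of $F$. In the parabolic case we also use the injectivity of
$e^{-t_0A}$. $\blacksquare$

\begin{lemma}\label{L2}
(a) For $\alpha\in(0,\pi/2]$ there is $C_\alpha$, independent of $\sigma$, such
that
$$
\|N(\lambda)\|\le C_\alpha(\max\sigma)|\lambda|^{-1/2}
\qquad\mbox{if }\alpha\le|\arg\lambda|\le\pi,\ |\lambda|\ge C_\alpha .
$$
(b) Under Condition 1, $\|N(\lambda)-\wt N(\lambda)\|\le C|\lambda|^{-3/2}$ if
$\re\lambda\le0$ and $|\lambda|$ is large.
\end{lemma}

{\bf Proof.} Let $y\in Y$ and $w=G(\lambda)\gamma^*y$. For $\lambda$ as in (a),
coercivity and the trace inequality give
$$
\begin{gathered}
\|w\|_{H^1}^2+|\lambda|\|w\|_{L^2}^2\le C\|y\|_Y\|\gamma w\|_Y,\\
\|\gamma w\|_Y^2\le C(\max\sigma)|\lambda|^{-1/2}
\big(\|w\|_{H^1}^2+|\lambda|\|w\|_{L^2}^2\big).
\end{gathered}
$$
This proves (a), and also $\|w\|_{L^2}\le C|\lambda|^{-3/4}\|y\|_Y$.

Let $\re\lambda\le0$ and $d(x)=\operatorname{dist}(x,\Gamma)$. Since
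$\gamma(d^2w)=0$, we have $\re\fa[w,d^2w]=\re\lambda\,\|dw\|^2_{L^2}\le0$. Hence
\begin{equation}\label{cacc}
\|d\nabla w\|_{L^2}+\|w\|_{L^2}\le C\|w\|_{L^2}\le C|\lambda|^{-3/4}\|y\|_Y .
\end{equation}
The same estimate holds for $\wt w=\wt G(\ol\lambda)\wt\gamma^*y'$ with $y'\in Y$.
Choose a real cut-off function $\chi$ which equals one near $\ol\Gamma$ and is
supported in the neighborhood from Condition 1. Testing the equation for $\wt w$
with $\chi w$, and the equation for $w$ with $\chi\wt w$, we obtain
$$
\big((N(\lambda)-\wt N(\lambda))y,y'\big)_Y
=\wt\fa[\chi w,\wt w]-\fa[w,\chi\wt w].
$$
On the support of $\chi$ we have $|a-\wt a|\le Cd^2$ and
$|b-\wt b|+|\nabla\chi|\le Cd$. So the integrand on the right is bounded by
$C(d|\nabla w|+|w|)(d|\nabla\wt w|+|\wt w|)$, and (b) follows from (\ref{cacc}).
$\blacksquare$

\medskip
We use the following result, which is \cite[Theorem 1.1]{KOP} for trivial line
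bundles.

{\it Let $(\mathcal M_j,g_j)$, $j=1,2$, be smooth compact connected Riemannian
manifolds whose boundaries share a non-empty open set $\Gamma$. Let
$\nabla_j=\mathrm d-ib^{(j)}$ with smooth real one-forms $b^{(j)}$, and let $q_j$
be smooth and real. Consider $(\partial_t^2+\nabla_j^*\nabla_j+q_j)v=0$ with zero
initial data and Dirichlet data in $C_0^\infty((0,\infty)\times\Gamma)$. Suppose
that the two Dirichlet-to-Neumann maps agree on $(0,\infty)\times\Gamma$. Then
there are an isometry $\Phi:\mathcal M_1\to\mathcal M_2$ and a smooth unimodular
$\kappa$, with $\Phi=\mathrm{id}$ and $\kappa=1$ on $\Gamma$, such that
$q_1=q_2\circ\Phi$ and $v\mapsto\kappa\,v\circ\Phi$ carries $\nabla_2$ to
$\nabla_1$.}

\begin{lemma}\label{L3}
If Condition 1 holds, $N\equiv\wt N$ and $F\equiv\wt F$, then the two triples are
equivalent.
\end{lemma}

{\bf Proof.} Let $\varphi\in C_0^\infty(\Gamma)$ and let $\lambda<0$ have large
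modulus. Let $w$ solve $Pw=\lambda w$ with $w=\varphi$ on $\partial\Omega$, and put
$y=\sigma^{-1}\partial_\nu w|_\Gamma$. Then $N(\lambda)y=\varphi$. Therefore
$\wt G(\lambda)\wt\gamma^*y$ solves the corresponding Dirichlet problem for
$\wt P$, and it has the same conormal derivative on $\Gamma$.

Set $g=a^{-1}$, $m=(\det a)^{1/4}$ and $q=c+m^{-1}\Delta_gm$. Then $dx=m^2dV_g$, and
for $w\in V$ and $v=mw$ we have
\begin{equation}\label{liouville}
\fa[w,w]=\int_\Omega\big(|(\mathrm d-ib)v|_g^2+q|v|^2\big)dV_g
-\int_\Gamma(\partial_{n_g}\log m)|v|^2dS_g ,
\end{equation}
where $n_g$ is the outward unit normal for $g$. By Condition 1, the quantities $g$,
$m$ and $\nabla m$ agree on $\Gamma$ for the two triples. So the operators
$(\mathrm d-ib)^*(\mathrm d-ib)+q-\lambda$ have the same Dirichlet-to-Neumann map on
$\Gamma$. By the Laplace transform, so do the two wave equations.

The quoted theorem provides $\Phi$ and $\kappa$. Put
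$Uv=m^{-1}\kappa\,(\wt mv)\circ\Phi$, which equals
$\kappa|\det\Phi'|^{1/2}v\circ\Phi$. This unitary operator maps $\wt V$ onto $V$,
satisfies $\gamma U=\wt\gamma$, and carries $\wt\fa$ to $\fa$ by
(\ref{liouville}). Hence $PU=U\wt P$, and $u-U\wt u$ solves the evolution problem
for $(\Omega,P)$. The function $F$ associated with $u-U\wt u$ is $F-\wt F=0$. By
Lemma \ref{L1}(b), $u=U\wt u$. $\blacksquare$

\medskip
The next lemma is the core of the paper. We fix $\alpha=\pi/(2n+3)$.

\begin{lemma}\label{L4}
Consider the Schr\"odinger case, or the wave case with
$C_\alpha\max\sigma\le1/2$. If Condition 1 and (\ref{hautus}) hold and
$h\equiv\wt h$, then $N\equiv\wt N$ and $F\equiv\wt F$.
\end{lemma}

{\bf Proof.} Put $M(z)=N(z)$ in the Schr\"odinger case and $M(z)=zN(z^2)$ in the
wave case. Then $L=I-iM$. By the spectral theorem, $M$ and $F$ are holomorphic off
the real axis, $M(\ol z)=M(z)^*$, and $\im M(z)\ge0$ for $\im z>0$. In the wave
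case this uses $A>0$. Consequently
$$
S=(I+iM)(I-iM)^{-1}=2L^{-1}-I
$$
is a contraction for $\im z>0$, and $\|(I+iM(z))^{-1}\|\le1$ for $\im z<0$.

For real $z$ the operator $B(z)$ is invertible. Indeed, if $B(z)w=0$ and
$\zeta(z)\ne0$, then $\gamma w=0$, and $w=0$ by Lemma \ref{L1}(a). In the wave case
$B(0)=\cA$ is invertible. By (\ref{basic}), $S$ is holomorphic near $\R$. It is
unitary on $\R$, since $M$ is self-adjoint at real points other than its poles. All
of this also holds for the second triple. For $\im z\le0$ we define
\begin{equation}\label{theta}
\Theta(z)=\wt S(\ol z)^*S(z)=(I+i\wt M)^{-1}\,\wt LL^{-1}\,(I+iM).
\end{equation}
This function is holomorphic near $\R$ and unitary on $\R$, and
$\|\Theta(z)\|\le\|S(z)\|$.

{\it Step 1: $\Theta$ has no poles in the lower half-plane.} Let $\im z_0<0$. By
(\ref{hautus}), the operator
$$
\cT(z):V\oplus\C\to V^*,\qquad\cT(z)(w,\theta)=B(z)w+\theta f(z),
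$$
has a bounded right inverse $X_0$ at $z_0$. Then $X_0(\cT(z)X_0)^{-1}$ is a
holomorphic right inverse near $z_0$. Denote its components by $X_1(z)$ and
$X_2(z)$. From $BX_1+fX_2=I$ we get $\gamma B^{-1}=\gamma X_1+hX_2$. Since
$\wt Lh=\wt L\wt h=\wt F$, (\ref{basic}) gives
$$
\wt LL^{-1}=\wt L+\zeta\wt L\gamma X_1\gamma^*+\zeta\wt FX_2\gamma^* .
$$
The right-hand side is holomorphic near $z_0$. By (\ref{theta}), so is $\Theta$.

{\it Step 2: $\|\Theta(z)\|\le1$ for $\im z\le0$.} Fix $\mu>0$ such that $\cA+\mu$
is coercive, and write $B(z)=(\cA+\mu)(I-\mathcal K(z))$ with
$$
\mathcal K(z)=(\lambda(z)+\mu)(\cA+\mu)^{-1}
+\zeta(z)(\cA+\mu)^{-1}\gamma^*\gamma .
$$
The singular values of the embedding $V\to L^2(\Omega)$ are $O(j^{-1/n})$, and those
of $\gamma$ are $O(j^{-1/(2n-2)})$. Hence $\mathcal K$ is a polynomial of degree at
most two with values in the Schatten class $\mathfrak S_n(V)$.

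The regularized determinant $\delta(z)=\det_n(I-\mathcal K(z))$ is entire and not
identically zero. By Carleman's inequality \cite[Section XI.9]{DS}, both
$|\delta(z)|$ and $\|\delta(z)(I-\mathcal K(z))^{-1}\|$ are at most
$\exp(C+C\|\mathcal K(z)\|_{\mathfrak S_n}^n)$. Thus $\delta$ has order at most
$2n$. By the minimum modulus theorem there are radii $r_l\to\infty$ such that
$|\delta(z)|\ge\exp(-r_l^{2n+1})$ for $|z|=r_l$. In view of (\ref{basic}),
\begin{equation}\label{circles}
\|\Theta(z)\|\le\exp(r_l^{2n+2})\qquad
\mbox{for }|z|=r_l,\ \im z\le0,\ l\mbox{ large}.
\end{equation}

In the sector $-\pi+\alpha\le\arg z\le-\alpha$, Lemma \ref{L2}(a) gives
$\|M(z)\|\le1/2$ for large $|z|$. So $\Theta$ is bounded there. The two remaining
sectors of the lower half-plane have opening $\alpha<\pi/(2n+2)$, and $\Theta$ is
bounded on their sides. By (\ref{circles}) and the Phragm\'en--Lindel\"of
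principle, $\Theta$ is bounded in them as well. A bounded holomorphic function in a
half-plane which has norm one on the boundary is a contraction.

{\it Step 3: $\Theta=I$.} From (\ref{theta}),
\begin{equation}\label{diff}
\Theta-I=2i(I+i\wt M)^{-1}(M-\wt M)(I-iM)^{-1}.
\end{equation}
By Lemma \ref{L2}, $\|\Theta(-is)-I\|=O(s^{-3/2})$ as $s\to\infty$ in both cases.
For $y\in Y$, the function
$$
\omega(z)=\|y\|_Y^2-\re(\Theta(z)y,y)_Y
$$
is harmonic and, by Step 2, non-negative in the lower half-plane. Harnack's
inequality gives $\omega(-is)\ge\omega(-i)/s$ for $s\ge1$. Hence $\omega(-i)=0$, and
so $\omega\equiv0$. Since $\Theta$ is a contraction, $\Theta y=y$.

Now (\ref{diff}) yields $M\equiv\wt M$, that is, $N\equiv\wt N$. Finally,
$F=Lh=\wt L\wt h=\wt F$. $\blacksquare$

\medskip
{\bf Proof of Theorem \ref{T1}.} Let $A_\sigma$ be the part of
$\cA-i\gamma^*\gamma$ in $L^2(\Omega)$. It is $m$-sectorial, and $-iA_\sigma$ is
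$m$-dissipative. So the semigroups $e^{-sA_\sigma}$ and $e^{-itA_\sigma}$ exist and
commute, and $u(t)=e^{-itA_\sigma}u^0$.

Suppose that $u=\wt u$ on $(t_1,t_2)\times\Gamma$. Take $0<\varepsilon<t_2-t_1$ and
$\chi\in C_0^\infty(0,\varepsilon)$. Put $v=\int\chi(t)u(t)dt$, and define $\wt v$
similarly. These vectors lie in the domains of all powers of $A_\sigma$ and
$\wt A_\sigma$ respectively. The $Y$-valued function
$$
H(t-is)=\gamma e^{-itA_\sigma}e^{-sA_\sigma}v
-\wt\gamma e^{-it\wt A_\sigma}e^{-s\wt A_\sigma}\wt v,\qquad t,s\ge0,
$$
is of class $C^1$ and satisfies $\partial_sH=-i\partial_tH$. Hence it is holomorphic
in the open quadrant. On the real axis,
$$
H(t)=\int\chi(t')(\gamma u-\wt\gamma\wt u)(t+t')\,dt',
$$
which vanishes for $t_1<t<t_2-\varepsilon$. By the reflection principle, $H\equiv0$.
Since $\chi$ and $\varepsilon$ are arbitrary, $u=\wt u$ on $(0,\infty)\times\Gamma$.

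For $\im z>0$ we have $h(z)=i\int_0^\infty e^{izt}\gamma u(t)dt$. Therefore
$h\equiv\wt h$, and Lemmas \ref{L4} and \ref{L3} finish the proof. $\blacksquare$

\section{Proof of Theorem \ref{T2}.}

In each of the three cases, $f(z)$ and the function $F(z)$ on $\Gamma$ do not depend
on $\sigma$. If the initial data are not zero, Lemma \ref{L1}(b) shows that the set
$$
E=\{z\in\C\,|\,\lambda(z)\mbox{ is an eigenvalue of }A,\mbox{ or }F(z)=0\}
$$
is closed and discrete.

\begin{lemma}\label{L5}
In each of the three cases, let the initial data be non-zero and let $\sigma$
satisfy Condition 3. Then with probability one, $B(z)$ is invertible for all
$z\in E$, and (\ref{hautus}) holds.
\end{lemma}

{\bf Proof.} The formula
$$
\langle B(\sigma,z)w,v\rangle=\fa[w,v]-\lambda(z)\int_\Omega w\ol v\,dx
-\zeta(z)\int_\Gamma\sigma w\ol v\,dS
$$
defines $B$, and hence $\cT$, for all complex-valued $\sigma\in C(\ol\Gamma)$. These
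are holomorphic Fredholm families in $(\sigma,z)$, of index zero and one
respectively. We write $\sigma_\xi=\sigma_*+\sum\xi_je_j$ for $\xi$ in the compact
metric space $\Xi=[-1,1]^{\N}$. The corank of an operator is the codimension of its
range.

Let $\mathcal S$ be $B$ or $\cT$, and let it have corank $r\ge1$ at
$(\sigma_{\xi^0},z_0)$. Then $\zeta(z_0)\ne0$, because $B(\sigma,0)$ is invertible in
the wave case. Split the domain of $\mathcal S$ into the kernel at this point and a
complement, and $V^*$ into the range and a complement. The Schur complement of the
invertible block is a holomorphic matrix function. It vanishes exactly at those
nearby points where the corank is still $r$.

Fix $\phi\in V\setminus\{0\}$ which annihilates the range. Each element of the
kernel, with component $w\in V$, defines together with $\phi$ an entry of this
matrix. The derivative of this entry at $(\sigma_{\xi^0},z_0)$ in the direction $e_j$
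is
\begin{equation}\label{der}
-\zeta(z_0)\int_\Gamma e_jw\ol\phi\,dS .
\end{equation}
The function $\phi$ solves $P\phi=\ol{\lambda(z_0)}\phi$ and
$\partial_\nu\phi=\ol{\zeta(z_0)}\sigma_{\xi^0}\phi$. By Lemma \ref{L1}(a), $\phi\ne0$
almost everywhere on $\Gamma$.

The set of $(\xi,z)$ with corank $r$ is locally closed in $\Xi\times\C$. So all the
projections to $\Xi$ considered below are $\sigma$-compact, hence measurable. By
second countability, it suffices to show that they are null for a small neighborhood
of each $(\xi^0,z_0)$.

{\it (i) $\mathcal S=B$, with $z=z_0\in E$ fixed.} Take $w\ne0$ in the kernel. Then
$w\ol\phi\ne0$ on $\Gamma$ by Lemma \ref{L1}(a), so (\ref{der}) is non-zero for some
$j$. By the implicit function theorem, near $\xi^0$ the entry vanishes for at most
one value of $\xi_j$ when the other coordinates are fixed. By Fubini's theorem these
$\xi$ form a null set. As $E$ is countable, the first assertion follows.

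{\it (ii) $\mathcal S=\cT$, with $z_0\notin E$.} The kernel has dimension
$r+1\ge2$, and the map $(w,\theta)\mapsto\gamma w$ is injective on it. Indeed,
$\gamma w=0$ gives $w=-\theta G(\lambda(z_0))f(z_0)$. Then $\theta F(z_0)=0$, so
$\theta=0$ and $w=0$.

Hence there are two elements of the kernel for which $w_1\ol\phi$ and $w_2\ol\phi$
are linearly independent in $L^1(\Gamma)$. Since the $e_j$ span a dense subspace, the
vectors
$$
\Big(\int_\Gamma e_jw_1\ol\phi\,dS,\ \int_\Gamma e_jw_2\ol\phi\,dS\Big),\qquad j\in\N,
$$
span $\C^2$. Let those with indices $j$ and $k$ form a basis, and let $\xi'$ denote
the coordinates other than $\xi_j,\xi_k$. We allow $\xi_j$ and $\xi_k$ to be complex.
By the implicit function theorem, near $(\xi^0,z_0)$ the two entries vanish together
only if
$$
(\xi_j,\xi_k)=Z(\xi',z)\in\C^2,
$$
where $Z(\xi',\cdot)$ is holomorphic in a disc around $z_0$.

Fix $\xi'$. If $Z(\xi',\cdot)$ is constant, it takes only one value. Otherwise its
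imaginary part is a non-zero harmonic map, whose zero set has planar measure zero.
The image of this zero set under the smooth map $\re Z(\xi',\cdot)$ is null in
$\R^2$. In both cases the real values of $Z(\xi',\cdot)$ form a null set, and
Fubini's theorem applies again.

Thus, with probability one, $\cT(z)$ is surjective for all $z\notin E$. By (i) the
same holds for $z\in E$. This is (\ref{hautus}). $\blacksquare$

\medskip
{\bf Proof of Theorem \ref{T2}.} The first assertion follows from Lemma \ref{L5} and
Theorem \ref{T1}.

For the second, we repeat part (ii) of the last proof at every $z_0\in\C$, with
$c\in C(\ol\Omega)$ as the parameter. The derivative (\ref{der}) becomes
$\int_\Omega e_jw\ol\phi\,dx$. The map $(w,\theta)\mapsto w$ is injective on the
kernel of $\cT$, because $u^0\ne0$. Moreover $\phi\ne0$ almost everywhere in $\Omega$
by Lemma \ref{L1}(a). So there are again two elements of the kernel with
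$w_1\ol\phi$ and $w_2\ol\phi$ linearly independent, and the rest of the argument is
unchanged. Hence Condition 2 holds with probability one, and Theorem \ref{T1}
applies. $\blacksquare$

\section{Proofs of Theorems \ref{T3} and \ref{T4}.}

{\bf Proof of Theorem \ref{T3}.} Let $\varepsilon_0=1/(4C_\alpha)$ with
$\alpha=\pi/(2n+3)$. Condition 3 then gives $C_\alpha\max\sigma\le1/2$. By Lemma
\ref{L5} we may assume (\ref{hautus}).

Problem (\ref{W}) reads $\partial_t^2u+\cA u+\gamma^*\gamma\partial_tu=0$, and it
generates a contraction semigroup on the energy space $V\times L^2(\Omega)$. For
$\im z>0$ put
$$
w(z)=u^0+iz\int_0^\infty e^{izt}u(t)\,dt .
$$
Transforming the equation and multiplying by $iz$, we obtain
$B(z)w(z)=\cA u^0+izu^1$. Hence $h(z)=\gamma w(z)$. Since $\gamma u$ is continuous on
$[0,\infty)$, this function is computed from $u|_{(0,\infty)\times\Gamma}$. Equal
data therefore give $h\equiv\wt h$, and Lemmas \ref{L4} and \ref{L3} finish the
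proof. $\blacksquare$

\medskip
{\bf Proof of Theorem \ref{T4}.} Let $\sigma$ have the two properties in Lemma
\ref{L5}. Now $A_\sigma$ denotes the self-adjoint part of $\cA+\gamma^*\gamma$. We put
$f=u(t_0,\cdot)$ and $N_\sigma=\gamma B^{-1}\gamma^*$.

Suppose that $u=\wt u$ on $(t_1,t_2)\times\Gamma$. By analyticity in time, the data
before and after $t_0$ give, respectively,
$$
\gamma e^{-tA}f=\wt\gamma e^{-t\wt A}\wt f,\qquad
\gamma e^{-tA_\sigma}f=\wt\gamma e^{-t\wt A_\sigma}\wt f\qquad\mbox{for all }t>0 .
$$
By the Laplace transform, $F\equiv\wt F$ and $h\equiv\wt h$. By (\ref{basic}),
$h=F-N_\sigma F$. Hence
\begin{equation}\label{res}
N_\sigma F=F-h=\wt N_\sigma F .
\end{equation}

The spectral theorem gives
$$
N_\sigma(z)=\sum_\mu\frac{\Pi_\mu}{\mu-z},\qquad
\wt N_\sigma(z)=\sum_\mu\frac{\wt\Pi_\mu}{\mu-z},
$$
where $\mu$ runs over the union of the spectra of $A_\sigma$ and $\wt A_\sigma$. The
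operators $\Pi_\mu$ and $\wt\Pi_\mu$ are non-negative, and the series of the
associated quadratic forms converge absolutely.

We claim that $\wt\Pi_\mu\ge\Pi_\mu$ for all $\mu$. Only eigenvalues of $A_\sigma$
need to be considered. By (\ref{hautus}), such an eigenvalue $\mu$ is simple, and its
normalized eigenfunction $\phi$ satisfies $(f,\phi)_{L^2}\ne0$. With
$\psi=\gamma\phi\ne0$ we have $\Pi_\mu=(\cdot,\psi)_Y\psi$. Moreover $\mu\notin E$, so
$F$ is holomorphic at $\mu$. Let $y=F(\mu)$. The residues in (\ref{res}) give
$$
(y,\psi)_Y\,\psi=-(f,\phi)_{L^2}\,\psi=\wt\Pi_\mu y .
$$
In particular $(y,\psi)_Y\ne0$. For any $y'\in Y$, the Cauchy--Schwarz inequality
yields
$$
|(y,\psi)_Y|^2|(\psi,y')_Y|^2=|(\wt\Pi_\mu y,y')_Y|^2
\le|(y,\psi)_Y|^2(\wt\Pi_\mu y',y')_Y ,
$$
which proves the claim.

On the other hand, $\wt N_\sigma-N_\sigma=\wt L^{-1}(\wt N-N)L^{-1}$, and at $z=is$
this is $O(s^{-3/2})$ by Lemma \ref{L2}. By monotone convergence,
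$$
\sum_\mu\big((\wt\Pi_\mu-\Pi_\mu)y',y'\big)_Y
=\lim_{s\to\infty}s\,\im\big((\wt N_\sigma-N_\sigma)(is)y',y'\big)_Y=0 .
$$
All terms on the left are non-negative, so $\wt\Pi_\mu=\Pi_\mu$ for every $\mu$. Thus
$N_\sigma\equiv\wt N_\sigma$, and $N\equiv\wt N$ by (\ref{basic}). Lemma \ref{L3}
finishes the proof. $\blacksquare$

\end{document}
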